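\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}
\usepackage{stmaryrd}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{convention}{Conventions}

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\td}{\widetilde}
\newcommand*{\pt}{\mathrm{pt}}
\newcommand*{\tr}{\operatorname{tr}}
\newcommand*{\q}{\mathfrak{q}}
\newcommand*{\fps}[1]{\llbracket #1\rrbracket}
\newcommand*{\ssm}{\sigma_{\mathrm{small}}}
\newcommand*{\sbg}{\sigma_{\mathrm{big}}}

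\title{Small quantum cohomology suffices after symplectic blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every closed symplectic manifold has an iterated symplectic blow-up whose even cohomology is generated in degree two. The small quantum cohomology of this blow-up recovers the generic multiplicities of the big quantum cohomology of the original manifold. It also detects every uniruling with even insertions. In particular, a symplectic manifold without odd cohomology is uniruled if and only if it is symplectically birational to a strongly uniruled one.
\end{abstract}

\section{Introduction}

The small quantum product of a symplectic manifold records its three-point Gromov--Witten invariants, while the big quantum product records all primary invariants of genus zero. The former is the one that appears in ordinary Hamiltonian Floer theory. The latter is the one that behaves well under blow-ups. This gap is already present in the definition of uniruledness.

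\begin{definition}
A symplectic manifold $X$ is \emph{uniruled} if some genus zero invariant
\[\langle\pt,a_1,\dots,a_m\rangle^X_d,\qquad d\ne0,\]
is nonzero. It is \emph{evenly uniruled} if the $a_i$ can be taken of even degree. It is \emph{strongly uniruled} if one can take $m=2$.
\end{definition}

Hu--Li--Ruan \cite{HLR08} showed that uniruledness is unchanged by symplectic blow-ups, blow-downs and deformations. We call two manifolds related by these operations \emph{symplectically birational}. For projective manifolds, the three notions agree by the work of Koll\'ar \cite{Kol98} and Ruan \cite{Rua99}. McDuff \cite{McD09} showed that uniruled implies strongly uniruled when the cohomology is generated in degree two. To our knowledge, the general case is open.

\begin{question}\label{qst}
Is every uniruled symplectic manifold strongly uniruled? Is it at least symplectically birational to a strongly uniruled manifold?
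\end{question}

We answer the second question for even insertions. We do not answer the first question, and our method does not treat insertions of odd degree.

\begin{theorem}\label{thm:uni}
Every evenly uniruled symplectic manifold has a strongly uniruled iterated blow-up.
\end{theorem}

Together with \cite{HLR08}, this shows that a symplectic manifold with vanishing odd Betti numbers is uniruled exactly when its birational class contains a strongly uniruled manifold. The theorem rests on the following result, which says that McDuff's hypothesis can always be arranged in even degrees.

\begin{theorem}\label{thm:gen}
Every symplectic manifold $X$ has an iterated blow-up $\widehat X$ whose even cohomology is generated by $H^2(\widehat X)$. The centers can be chosen so that their even cohomology is also generated in degree two.
\end{theorem}

This is a symplectic phenomenon. A smooth sextic fourfold has $h^{2,0}=0$ and $h^{4,0}=1$, and so does each of its smooth projective birational models. Hence none of these models has even cohomology generated in degree two.

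The same blow-up recovers the generic spectrum. Over an algebraically closed field of coefficients, the even small quantum cohomology is a product of local algebras. Let $\ssm(X)$ be the multiset of their dimensions. Define $\sbg(X)$ in the same way at the generic point of big quantum cohomology; see Definition \ref{def:sigma}.

\begin{theorem}\label{thm:spec}
Let $\widehat X$ be as in Theorem \ref{thm:gen}, with centers $C_i$ of codimension $2r_i$. Then
\[\ssm(\widehat X)=\sbg(X)+\sum_i(r_i-1)\,\ssm(C_i),\]
where addition denotes union of multisets.
\end{theorem}

Here is the idea of Theorem \ref{thm:gen}. By a theorem of Auroux \cite{Aur97}, the even cohomology is spanned by classes of symplectic submanifolds. Blowing up a submanifold expresses its class in terms of the exceptional divisor and the cohomology of the submanifold. This may create new generators. We prevent that by first blowing up inside the submanifold until all of its even cohomology consists of polynomials in ambient classes of degree two. The procedure terminates by induction on dimension.

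The closest earlier results on the quantum side all assume generation in degree two. Besides McDuff's lemma, they include the reconstruction theorems of Kontsevich--Manin \cite{KM94} and Hertling--Manin \cite{HM04}. Cai \cite{Cai26} showed by a differential equation for the eigenvalues that they do not split under bulk deformation when $c_1$ generates the even cohomology. Proposition \ref{prop:nosplit} is a version of that argument with several generators. To pass between $X$ and $\widehat X$, we use Iritani's decomposition theorem \cite{Iri25}, in the symplectic form established in \cite{Cai26}. Generic multiplicities were introduced as birational obstructions by Katzarkov--Kontsevich--Pantev--Yu \cite{KKPY25}. Simplifying a cycle by blowing up inside it is a classical device of algebraic geometry.

\medskip

\noindent{\bf Plan of the paper.} Section \ref{sec:blowup} collects the facts about blow-ups and their centers that we need. Section \ref{sec:gw} recalls the decomposition theorem and derives the additivity of $\sbg$. Theorem \ref{thm:gen} is proved in Section \ref{sec:gen}, Theorem \ref{thm:spec} in Section \ref{sec:spec}, and Theorem \ref{thm:uni} in Section \ref{sec:uni}.

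\begin{convention}
Manifolds and submanifolds are closed and connected, and dimensions are real. From now on, $H^*(X)$ denotes the \emph{even} cohomology with complex coefficients. Elements of $H^2(X)$ are called divisor classes, and $A(X)\subseteq H^*(X)$ is the unital subalgebra they generate.

An \emph{iterated blow-up} is the result of finitely many small symplectic blow-ups, with small deformations of the symplectic form allowed before each of them.
\end{convention}

\section{Symplectic blow-ups}\label{sec:blowup}

\subsection{Strict transforms}

Let $C\subset X$ be a symplectic submanifold of codimension $2r\ge4$. Write $\varphi:\td X\to X$ for the blow-up along $C$ \cite{GS89,McD84}, and $D$ for the exceptional divisor. The map $\varphi$ identifies $\td X\setminus D$ with $X\setminus C$.

\begin{lemma}\label{lem:strict}
Let $C\subsetneq Z_1\subset\dots\subset Z_k=X$ be symplectic submanifolds. The blow-up can be constructed so that each strict transform $\td Z_i$ is a symplectic submanifold of $\td X$ transverse to $D$. It is diffeomorphic to the blow-up of $Z_i$ along $C$, with exceptional divisor $\td Z_i\cap D$.
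\end{lemma}

If $C$ has codimension two in $Z_i$, this means that $\td Z_i\cong Z_i$ and $\td Z_i\cap D\cong C$.

\begin{proof}
Put $Z_0=C$. The normal bundle of $C$ splits as $N_1\oplus\dots\oplus N_k$, where $N_i$ is the restriction to $C$ of the symplectic normal bundle of $Z_{i-1}$ in $Z_i$. Choose a unitary connection on each summand, and give a neighborhood of the zero section the resulting standard symplectic form.

Apply the symplectic neighborhood theorem successively to $Z_0\subset Z_1$, $Z_1\subset Z_2$, and so on, always near $C$. At each step, the identification of normal bundles over $C$ extends to a neighborhood which retracts onto $C$. We obtain a symplectic model of $X$ near $C$ in which $Z_i$ is the subbundle $N_1\oplus\dots\oplus N_i$.

The blow-up is performed fiberwise in this model. The strict transform of a coordinate subspace is a complex submanifold of the blown-up fiber, and is preserved by the structure group. The assertions follow when the blow-up is small enough.
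\end{proof}

Let $Z$ be one of the $Z_i$, and let $\jmath:D_Z=\td Z\cap D\to\td Z$ be the inclusion. By \cite[Proposition 2.4]{McD84},
\begin{equation}\label{eq:coh}
H^*(\td Z)=\varphi^*H^*(Z)+\jmath_*H^*(D_Z).
\end{equation}
The Gysin sequence shows that a class which vanishes on $\td Z\setminus D_Z$ lies in $\jmath_*H^*(D_Z)$. Hence, for any smaller member $Z'\subset Z$ of the flag,
\begin{equation}\label{eq:supp}
\varphi^*[C]\in\jmath_*H^*(D_Z),\qquad \varphi^*[Z']-[\td Z']\in\jmath_*H^*(D_Z).
\end{equation}
Here brackets denote Poincar\'e duals in $Z$ or in $\td Z$.

\subsection{Existence of centers}

The following consequence of Auroux's theorem is known; see L\^e \cite{Le05}. We include a proof.

\begin{lemma}\label{lem:span}
Let $(Z,\omega)$ be a symplectic manifold with $[\omega]$ rational. Then $H^{2r}(Z)$ is spanned by the classes of symplectic submanifolds of codimension $2r$.
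\end{lemma}

\begin{proof}
We may assume $2\le2r\le\dim Z$. Fix $\alpha\in H^{2r}(Z,\Z)$. We first construct a complex vector bundle $V$ of rank $r$ such that $c_r(V)$ is a nonzero integer times $\alpha$.

It is enough to do this for the fundamental class on each skeleton of $K=K(\Z,2r)$. Take the $(2r+1)$-skeleton to be $S^{2r}$, which carries such a bundle. Suppose that we have a bundle on the $j$-skeleton, with $j>2r$. After a change on the $j$-cells, it extends to the next skeleton provided that an obstruction in
\[H^{j+1}(K,\pi_jB\mathrm U(r))\]
vanishes. The coefficient group is finite. The telescope of the multiplication maps of $K$ is $K(\Q,2r)$, whose reduced homology with finite coefficients is zero. Thus multiplication by a suitable positive integer annihilates the obstruction group. Pulling back by this map removes the obstruction and multiplies $c_r$ by that integer. Induction on $j$ gives $V$.

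Let $L$ be a line bundle whose first Chern class is a positive multiple of $[\omega]$. By \cite{Aur97}, for all large $k$ the bundle $V\otimes L^k$ has a transverse section with symplectic zero set. Therefore $c_r(V\otimes L^k)$ lies in the span of the classes of symplectic submanifolds. This class is a polynomial in $k$, so its constant term $c_r(V)$ lies in that span too.
\end{proof}

\section{Gromov--Witten theory}\label{sec:gw}

\subsection{Quantum cohomology}

We use the symplectic Gromov--Witten invariants and the graded completions of \cite[Section 3]{Cai26}. Let $\dim X=2n$. Choose a homogeneous basis $\phi_0=1,\phi_1,\dots$ of $H^*(X)$, and write $\tau=\sum_a\tau^a\phi_a$. Let $\tau_{(2)}$ be the component of $\tau$ in $H^2(X)$, and let $t$ denote the coordinates on $H^{\ge4}(X)$.

The big quantum product $\star$ is defined over $\C\fps{Q,\tau}$. The small product is its value at $\tau=0$. By the string and divisor equations and the dimension constraint, the structure constants lie in the subring $B_X$ of series
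\begin{equation}\label{eq:B}
\sum_dQ^de^{\tau_{(2)}\cdot d}\,p_d(t),\qquad p_d\in\C[t].
\end{equation}
We call $\omega\cdot d$ the \emph{area} of $Q^d$. Only finitely many classes below any given area occur.

\begin{definition}\label{def:sigma}
Take curve classes modulo torsion, so that $\C\fps{Q}$ and $B_X$ are domains. Extend the small quantum algebra to an algebraic closure of the fraction field of $\C\fps{Q}$. Let $\ssm(X)$ be the multiset of dimensions of its local factors. Define $\sbg(X)$ in the same way from the big quantum algebra over $B_X$.
\end{definition}

These multisets are unchanged by further extension of the field. Curve classes are taken modulo torsion only when we discuss them.

The quantum connection is given by
\[\partial_{\tau^a}+z^{-1}\phi_a\star,\qquad \xi Q\partial_Q+z^{-1}\xi\star\quad(\xi\in H^2(X)),\qquad z\partial_z-z^{-1}E\star+\mu.\]
Here $E$ is the Euler vector field, $(\xi Q\partial_Q)Q^d=(\xi\cdot d)Q^d$, and $\mu$ acts on $H^{2k}(X)$ by $k-n/2$. The fundamental solution $M=M(\tau,z)$ is defined by
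\begin{equation}\label{eq:M}
(Ma,b)=(a,b)+\sum_{(m,d)\ne(0,0)}\Big\langle a,\underbrace{\tau,\dots,\tau}_m,\frac{b}{z-\psi}\Big\rangle_d\frac{Q^d}{m!}.
\end{equation}
It conjugates the three operators above into
\begin{equation}\label{eq:triv}
\partial_{\tau^a},\qquad \xi Q\partial_Q+z^{-1}\xi\cup,\qquad z\partial_z-z^{-1}c_1(X)\cup+\mu.
\end{equation}
Its inverse is the adjoint of $M(\tau,-z)$, and $M|_{Q=0}=e^{\tau/z}$.

\subsection{Decomposition theorem}

Let $\varphi:\td X\to X$ be the blow-up along $C$, of codimension $2r$. Let $\td\tau$ be the bulk variable of $\td X$, and let $\q$ be a variable of degree $2(r-1)$. Put
\[F=\C(\!(\q^{-1/(2r-2)})\!),\qquad R=F\fps{Q,\td\tau}.\]
The Novikov ring of $\td X$ embeds in $R$ by $\td Q^{\td d}\mapsto Q^{\varphi_*\td d}\q^{-D\cdot\td d}$. The Novikov ring of $C$ maps to $R$ by
\[Q_C^d\mapsto Q^{\iota_*d}\q^{-c_1(N_{C/X})\cdot d/(r-1)},\]
where $\iota:C\to X$ is the inclusion.

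\begin{theorem}[{\cite{Iri25}; \cite[Theorem 3.5 and the last theorem of Section 4]{Cai26}}]\label{thm:decomp}
There are formal maps $\tau(\td\tau)\in H^*(X)\otimes R$ and $\varsigma_j(\td\tau)\in H^*(C)\otimes R$, for $0\le j\le r-2$, which are homogeneous of degree two and have the following properties.
\begin{enumerate}[(1)]
\item The Jacobian of $(\tau,\varsigma_0,\dots,\varsigma_{r-2})$ at $Q=\td\tau=0$ is invertible over $F$.
\item Over $R$, the big quantum algebra of $\td X$ is the product of that of $X$ at $\tau(\td\tau)$ and those of $C$ at the $\varsigma_j(\td\tau)$.
\item There is a corresponding isomorphism of quantum D-modules, involving no negative powers of $z$ and commuting with the quantum connections. Its component $\Psi_X$ with values in the module of $X$ has degree zero.
\item At $Q=\td\tau=0$, we have $\tau=O(\q^{-1})$ and $\Psi_X(\varphi^*a)=a+O(\q^{-1})$ for $a\in H^*(X)$.
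\end{enumerate}
\end{theorem}

We record why these substitutions lose no information.

\begin{lemma}\label{lem:inj}
The homomorphism $B_X\to R$ defined by $\tau(\td\tau)$ is injective. Modulo torsion in the curve classes, so are this homomorphism and each homomorphism $B_C\to R$ defined by $\varsigma_j(\td\tau)$.
\end{lemma}

\begin{proof}
Consider the finitely many terms of least area in a nonzero series \eqref{eq:B}. To compute its image in that area, we may set $Q=0$ in the substitution. By Theorem \ref{thm:decomp}(1), the components of the substitution, minus their constant terms, are then part of a formal coordinate system $x$ on $F\fps{\td\tau}$. Each term therefore becomes a Novikov monomial times $e^{x_{(2)}\cdot d}$ times a nonzero polynomial in $x$.

For $X$, distinct terms have distinct Novikov monomials. For $C$, the exponentials attached to distinct classes modulo torsion are linearly independent over $F[x]$. In both cases the sum is nonzero.
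\end{proof}

Theorem \ref{thm:decomp}(2) now gives
\begin{equation}\label{eq:add}
\sbg(\td X)=\sbg(X)+(r-1)\,\sbg(C).
\end{equation}

\section{Generation by divisor classes}\label{sec:gen}

In this section we prove Theorem \ref{thm:gen}.

\begin{definition}
For a symplectic submanifold $Z\subseteq X$, put
\[T(Z)=\operatorname{coker}\big(A(X)\to H^*(Z)\big).\]
We call $Z$ \emph{saturated} if $T(Z)=0$.
\end{definition}

A point is saturated, and $X$ itself is saturated exactly when $A(X)=H^*(X)$. The even cohomology of any saturated submanifold is generated in degree two.

\begin{lemma}\label{lem:step}
Let $C\subsetneq Z\subseteq X$, where $C$ is saturated and has codimension at least four in $X$. After blowing up $C$, the map $\varphi^*$ induces a surjection
\[T(Z)\to T(\td Z)\]
which sends $[C]$ to zero. If $C\subsetneq Z'\subset Z$, it sends $[Z']$ to $[\td Z']$.
\end{lemma}

\begin{proof}
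The map is well defined because $\varphi^*A(X)\subseteq A(\td X)$.

The divisor $D_Z$ is a projective bundle over $C$. Its even cohomology is generated by $H^*(C)$ and the restriction of $[D]$. Since $C$ is saturated, every class in $H^*(D_Z)$ is the restriction of some $a\in A(\td X)$. The projection formula gives
\[\jmath_*(a|_{D_Z})=([D]\cup a)|_{\td Z}.\]
Thus $\jmath_*H^*(D_Z)$ maps to zero in $T(\td Z)$. All the assertions now follow from \eqref{eq:coh} and \eqref{eq:supp}.
\end{proof}

\begin{proposition}\label{prop:sat}
Let $Z\subseteq X$ be a symplectic submanifold, and fix a flag of symplectic submanifolds containing $Z$. There is an iterated blow-up of $X$ such that:
\begin{enumerate}[(1)]
\item each center is saturated and properly contained in the current strict transform of $Z$;
\item the strict transforms of $Z$ and of the flag remain symplectic;
\item the final strict transform of $Z$ is saturated.
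\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on the pair $(\dim Z,\dim T(Z))$, ordered lexicographically. There is nothing to prove if $T(Z)=0$, which includes the case $\dim Z=0$.

Suppose that $T(Z)\ne0$. Perturb $\omega$ so that its class is rational, keeping $Z$ and the flag symplectic. By Lemma \ref{lem:span}, there is a symplectic submanifold $Z'\subset Z$ whose class is nonzero in $T(Z)$. The space $T(Z)$ vanishes in degree zero, so $Z'\ne Z$. When $Z=X$ it also vanishes in degree two. Hence $Z'$ always has codimension at least four in $X$.

Apply the induction hypothesis to $Z'$, adding $Z$ to the flag. The strict transform of $Z'$ becomes saturated. Then blow up this strict transform, using Lemma \ref{lem:strict}. Denote the resulting transform of $Z$ by $\td Z$.

All the centers used so far are saturated and properly contained in the transforms of $Z$. By Lemma \ref{lem:step}, pull-back induces a surjection $T(Z)\to T(\td Z)$. Up to the last step, it carries $[Z']$ to the class of the strict transform of $Z'$. The last step sends that class to zero. Consequently
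\[\dim T(\td Z)<\dim T(Z).\]
The induction hypothesis for $\td Z$ finishes the proof.
\end{proof}

Theorem \ref{thm:gen} is the case $Z=X$ of Proposition \ref{prop:sat}.

\section{The generic spectrum}\label{sec:spec}

In this section we prove Theorem \ref{thm:spec}.

\begin{proposition}\label{prop:nosplit}
If $A(X)=H^*(X)$, then $\ssm(X)=\sbg(X)$.
\end{proposition}

\begin{proof}
Let $K$ be an algebraic closure of the fraction field of $\C\fps{Q}$. Setting $\tau_{(2)}=0$ embeds $B_X$ in $K\fps{t}$. We may therefore compute $\sbg(X)$ from the algebra
\[\mathcal A=(H^*(X)\otimes K\fps{t},\star).\]
By Hensel's lemma, the local factors of $\mathcal A/(t)$ lift to factors of $\mathcal A$. It suffices to show that each lifted factor has only one character with values in an algebraic closure $L$ of the fraction field of $K\fps{t}$.

Use indices $i$ for basis elements of degree two, and $w$ for those of degree at least four. Put $\partial_i=\phi_iQ\partial_Q$ and $\partial_w=\partial/\partial t^w$. These derivations extend uniquely to $L$. The symmetry of the invariants and the divisor equation show that the operators $C_a=\phi_a\star$ satisfy
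\[\partial_aC_b=\partial_bC_a\]
for indices $a,b$ of either kind.

Let $\chi:\mathcal A\to L$ be a character. Let $P$ be the projector onto the corresponding local factor of $\mathcal A\otimes L$, of dimension $m$. Then $m\chi(\phi_a)=\tr(PC_a)$. Differentiating $P^2=P$ shows that $\partial_bP$ exchanges the image and the kernel of $P$. Since $C_a$ preserves both, $\tr((\partial_bP)C_a)=0$. It follows that
\begin{equation}\label{eq:closed}
\partial_b\chi(\phi_a)=\partial_a\chi(\phi_b).
\end{equation}

Substitute $t^w=\rho y^w$ for new variables $\rho$ and $y^w$. This embeds $L$ in the field of Puiseux series in $\rho$ over $\overline{K(y)}$. Let $v$ be the order in $\rho$. The derivation $\sum_wt^w\partial_w$ becomes $\rho\partial_\rho$. Each $\partial_i$ acts on the coefficients, and so does not decrease $v$.

Suppose that $\chi\ne\chi'$ are characters of the same lifted factor, and put
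\[\delta_a=\chi(\phi_a)-\chi'(\phi_a).\]
The values of both characters are integral over $K\fps{t}$, so they have nonnegative order. At $\rho=0$, both reduce to the unique character of a local $K$-algebra. Hence $v(\delta_a)>0$ for all $a$.

Choose monomials in the $\phi_i$ which form a basis for the cup product. The same monomials in the small quantum product form a basis over $K$, because their determinant is nonzero at $Q=0$. By Nakayama's lemma, the $\phi_i$ generate $\mathcal A$ over $K\fps{t}$. Therefore
\[0<\nu:=\min_iv(\delta_i)<\infty,\qquad v(\delta_w)\ge\nu\quad\text{for all }w.\]
Choose $i$ with $v(\delta_i)=\nu$. Equation \eqref{eq:closed} gives
\[\rho\partial_\rho\delta_i=\sum_wt^w\partial_w\delta_i=\sum_wt^w\partial_i\delta_w.\]
The left side has order exactly $\nu$, since $\nu\ne0$. The right side has order at least $\nu+1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
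Repeated use of \eqref{eq:add} and deformation invariance give
\[\sbg(\widehat X)=\sbg(X)+\sum_i(r_i-1)\,\sbg(C_i).\]
Proposition \ref{prop:nosplit} applies to $\widehat X$ and to every $C_i$.
\end{proof}

\begin{remark}
The analogue of \eqref{eq:add} for $\ssm$ is false. If it held for all blow-ups, Theorem \ref{thm:spec} would give $\ssm(X)=\sbg(X)$ for every $X$. However, the isotropic Grassmannian $\mathrm{IG}(2,6)$ has generically semisimple big quantum cohomology and non-semisimple small quantum cohomology \cite{GMS15}.
\end{remark}

\section{Strong uniruledness}\label{sec:uni}

In this section we prove Theorem \ref{thm:uni}. The centers in Theorem \ref{thm:gen} may have odd cohomology. We therefore need a form of the blow-up invariance of \cite{HLR08} which controls the parity of the insertions.

\begin{proposition}\label{prop:even}
If $X$ is evenly uniruled, then so is every blow-up $\td X$ of $X$.
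\end{proposition}

\begin{proof}
Suppose that $\td X$ is not evenly uniruled. Then $a\star\pt=0$ for every $a\in H^{>0}(\td X)$. Thus the section $e^{-\td\tau^0/z}\pt$ is flat in the bulk and Novikov directions. It is an eigenvector of $\nabla_{z\partial_z}$ with eigenvalue $n/2$. Put
\[s=\Psi_X(\pt),\qquad \alpha=e^{-\td\tau^0/z}M(\tau(\td\tau),z)\,s,\]
where $M$ is the fundamental solution of $X$. The substitution in $M$ is defined for two reasons. By homogeneity and Theorem \ref{thm:decomp}(4), the value of $\tau$ at $Q=\td\tau=0$ lies in $H^{\ge4}(X)\otimes F$. Also, each coefficient of $M$ with respect to $Q$, $\tau^0$ and $\tau_{(2)}$ is polynomial in $t$.

We claim that $\alpha=\pt$. By Theorem \ref{thm:decomp}(3) and \eqref{eq:triv}, $\alpha$ is independent of $\td\tau$, and
\[(\xi Q\partial_Q+z^{-1}\xi\cup)\alpha=0\qquad(\xi\in H^2(X)).\]
Take $\xi=[\omega]$. Since cup product with $[\omega]$ is nilpotent, $\alpha$ has no terms of positive area. The same equations then show that $\xi\cup\alpha=0$ for all $\xi$. The equation in the $z$ direction becomes
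\[(z\partial_z+\mu)\alpha=\tfrac n2\alpha.\]
This says that $\alpha$ has degree $2n$ when only $z$ and the cohomology classes are counted. It also has total degree $2n$, because $\Psi_X$ and $M$ preserve degrees. Hence $\alpha$ is independent of $\q$. At $Q=\td\tau=0$, Theorem \ref{thm:decomp}(4) gives $\alpha=\pt+O(\q^{-1})$. This proves the claim, which we rewrite as
\begin{equation}\label{eq:point}
e^{\tau^0/z}M^{-1}\pt=e^{(\tau^0-\td\tau^0)/z}s.
\end{equation}

For $d\ne0$, set
\[P_d(\tau)=\sum_m\frac1{m!}\langle\pt,\underbrace{\tau,\dots,\tau}_m\rangle^X_d.\]
Let $\ell>0$ be the least area of a class with $P_d\ne0$. Modulo terms of area at least $\ell$, the section $e^{-\tau^0/z}\pt$ is flat in the Novikov directions of $X$, and it agrees with $M^{-1}\pt$ at $Q=0$. The argument just used for $\alpha$ shows that the two sections agree modulo those terms.

Thus the left side of \eqref{eq:point} equals $\pt$ in areas below $\ell$. Since $s$ has no negative powers of $z$, we obtain
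\[\tau^0\equiv\td\tau^0,\qquad s\equiv\pt\qquad\text{modulo terms of area at least }\ell.\]

Now pair \eqref{eq:point} with $[\omega]$ and take the terms of area exactly $\ell$. Since $(\pt,[\omega])=0$, the right side contributes the corresponding terms of $(s,[\omega])$, which have no pole in $z$. By \eqref{eq:M}, the formula for $M^{-1}$ and the divisor equation, the coefficient of $z^{-1}$ on the left side is
\[-\ell\sum_{\omega\cdot d=\ell}Q^dP_d\big(\tau(\td\tau)|_{Q=0}\big).\]
This is nonzero by the proof of Lemma \ref{lem:inj}, a contradiction.
\end{proof}

The last ingredient is McDuff's lemma \cite{McD09}, which uses the reduction of \cite{KM94}. We repeat the short argument to show that it involves only even classes.

\begin{lemma}\label{lem:mcduff}
If $A(X)=H^*(X)$ and $X$ is evenly uniruled, then $X$ is strongly uniruled.
\end{lemma}

\begin{proof}
Choose a nonzero invariant $\langle\pt,a_1,\dots,a_m\rangle_d$ with $d\ne0$ and homogeneous even insertions. Take the area of $d$ minimal, and then $m$ minimal. By the string and divisor equations, every $a_k$ has degree at least four.

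Suppose that $m\ge2$. By linearity, we may assume that $a_1=\xi\cup b$ with $\xi\in H^2(X)$ and $b\in H^{>0}(X)$. Associativity gives
\[\big((\xi\star b)\star a_2,\pt\big)=\big(\xi\star(b\star a_2),\pt\big).\]
On each side, the outer product contributes only through point invariants in nonzero classes. By minimality of the area, the inner products can therefore be replaced by cup products in the coefficient of $Q^d$. Differentiate this coefficient in the directions $a_3,\dots,a_m$ and set $\tau=0$. We obtain
\[\langle\pt,a_1,a_2,\dots,a_m\rangle_d=(\xi\cdot d)\,\langle\pt,b\cup a_2,a_3,\dots,a_m\rangle_d.\]
This contradicts the minimality of $m$.

Hence $m\le1$. Inserting $[\omega]$ once or twice produces a nonzero three-point invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uni}]
Let $\widehat X$ be given by Theorem \ref{thm:gen}. It is evenly uniruled by Proposition \ref{prop:even} and deformation invariance. It is then strongly uniruled by Lemma \ref{lem:mcduff}.
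\end{proof}

\end{document}
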